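\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\col}{\mathrm{col}}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf The absence of monochromatic triangles forces properly colored copies of all spanning trees of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-colored graph is properly colored if no two adjacent edges share a color. Li, Lu, Su and Zhang proved that a large edge-colored $K_n$ without monochromatic triangles contains a properly colored copy of every spanning subdivision of a fixed star. They conjectured the same for every fixed tree, and asked about all spanning trees of bounded degree. We prove the conjecture and answer the question affirmatively. In fact every spanning tree of maximum degree at most $c\log n/(\log\log n)^2$ has a properly colored copy, and this is best possible up to the constant $c$. More generally, for trees with given maximum degree and number of leaves, we determine the required order $n$ up to a constant factor in the exponent.
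\end{abstract}

\section{Introduction}

An edge-colored graph is \emph{properly colored} (PC) if adjacent edges have different colors, and \emph{mono-$C_3$-free} if it has no monochromatic triangle. Barr \cite{Barr} observed that every mono-$C_3$-free complete graph has a PC Hamilton path, and Li \cite{Li} described when it has a PC Hamilton cycle. These colorings generalize tournaments: if each arc of a tournament is colored by its head, then the PC trees are exactly the out-arborescences. Spanning and almost spanning trees in tournaments are studied, for example, in \cite{BM,DH,MN}.

Li, Lu, Su and Zhang \cite{LLSZ} considered PC spanning trees of prescribed shape. Let $g(S_k,C_3)$ be the largest order of a mono-$C_3$-free complete graph in which every vertex meets fewer than $k$ colors. Their main theorem says that for $n\ge 6k\,g(S_k,C_3)+2k^3+2k^2+8k$, every mono-$C_3$-free $K_n$ contains a PC copy of every $n$-vertex subdivision of the star with $k$ edges. They conjectured that the star can be replaced by any tree $T_0$ once $n\ge f(T_0)$ \cite[Conjecture 1]{LLSZ}. They also asked whether all spanning trees of bounded degree appear when $n$ is large \cite[Question 1]{LLSZ}.

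We settle both problems. All logarithms are to base $2$. Put
\[
N(\Delta,\ell)=\Delta^{\Delta}\cdot\min\{\ell,\ \Delta^{\Delta\log\Delta}\}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Delta\ge2$, and let $T$ be an $n$-vertex tree with maximum degree at most $\Delta$ and at most $\ell$ leaves. If $n\ge N(\Delta,\ell)^C$, then every mono-$C_3$-free edge-colored $K_n$ contains a PC copy of $T$.
\end{theorem}

The bound is optimal apart from the value of $C$.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that for all large $\Delta$ and all $\ell\ge\Delta$ the following holds. For some $n\ge N(\Delta,\ell)^c$, some $n$-vertex tree with maximum degree at most $\Delta$ and at most $\ell$ leaves has no PC copy in some mono-$C_3$-free $K_n$. Moreover, for every large $n$ there is such a tree of maximum degree $O(\log n/(\log\log n)^2)$.
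\end{theorem}

A subdivision of a tree with $k\ge2$ edges has maximum degree at most $k$ and at most $k$ leaves. So the two theorems give the following.

\begin{corollary}
$(a)$ The conjecture of Li, Lu, Su and Zhang holds, with $f(T_0)=k^{O(k)}$ for every tree $T_0$ with $k\ge 2$ edges.

$(b)$ The largest $\Delta$ such that every mono-$C_3$-free $K_n$ contains a PC copy of every spanning tree of maximum degree at most $\Delta$ is $\Theta(\log n/(\log\log n)^2)$.
\end{corollary}

A single vertex of degree $\Delta$ can be embedded as soon as $n\ge(\Delta+1)!$, which suggests the answer $\log n/\log\log n$ in $(b)$. The true answer is smaller because of complete $(\Delta-1)$-ary trees. Theorem \ref{thm:lower} uses the recent bound $R_k(3)\ge k^{k/3-o(k)}$ of OpenAI \cite{OpenAI} for the $k$-color Ramsey number of the triangle (see also Steiner \cite{Steiner}). Theorem \ref{thm:main} does not depend on that bound.

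\medskip
\noindent\textbf{Sketch of the proofs.} We embed the tree along a path, a few vertices at a time. A small structure at the end of the path, called a guide, keeps every unused vertex within reach. The subtrees hanging from the path are embedded by induction on the degree, using the heavy--light decomposition of Sleator and Tarjan \cite{ST}. This gives almost spanning trees. To finish, we distinguish between many leaves and long bare paths, as in \cite{Kriv}. Many leaves provide an absorber, in the spirit of Montgomery's distributive absorption \cite{Mont}. A long bare path absorbs everything except a set that behaves like a tournament, and we cover that set with a theorem of Dross and Havet \cite{DH}. The shovels and the insertion lemma used for paths come from \cite{LLSZ}, and the passage to digraphs follows \cite{Li,LLSZ}.

Section \ref{sec:pre} introduces guides and the tools for paths. Section \ref{sec:almost} treats almost spanning trees. Theorems \ref{thm:main} and \ref{thm:lower} are proved in Section \ref{sec:proofs}.

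\section{Preliminaries}\label{sec:pre}

\subsection{Notions and known results}

Throughout, $G$ is a mono-$C_3$-free complete graph on a set $V$, and $\col(uv)$ is the color of $uv$. We often use without comment that $\col(vx)=\col(vy)$ implies $\col(xy)\ne\col(vx)$. The colors that $v$ \emph{sees} on a set $X$ are those of the edges from $v$ to $X-v$.

In a rooted tree $T$, let $T_y$ be the subtree formed by $y$ and its descendants. Let $|T|$ be the number of vertices and $\ell(T)$ the number of childless vertices. The tree is \emph{$d$-ary} if each vertex has at most $d$ children. An \emph{initial} subtree is one containing the root. To \emph{place $T$ at $v$ in $X$} is to find a PC copy with root $v$ and all other vertices in $X$. The copy \emph{avoids} a color if no edge at its root has that color. We call $v$ a \emph{source for $T$ in $X$} if, for every color $c$, we can place $T$ at $v$ in $X$ avoiding $c$.

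\begin{lemma}[{\cite[Lemma 1 and Proposition 1]{LLSZ}}]\label{lem:known}
$(a)$ Let $v_1\cdots v_t$ be a PC path and $v$ another vertex with $\col(vv_i)=\col(v_iv_{i+1})$. Then for some $j$ with $i\le j<t$, the path $v_1\cdots v_jvv_{j+1}\cdots v_t$ is PC and $\col(vv_j)=\col(v_jv_{j+1})$.

$(b)$ Every set of at least $(k+1)!$ vertices contains a vertex that sees at least $k$ colors on it.
\end{lemma}

A vertex is \emph{$(k,r)$-robust on $X$} if it sees at least $k$ colors on $X-P$ whenever $|P|\le r$.

\begin{lemma}\label{lem:robust}
At most $(2r+1)(k+1)!$ vertices of a set $X$ fail to be $(k,r)$-robust on $X$.
\end{lemma}
\begin{proof}
Join each failing vertex to the members of a set $P$ witnessing its failure. The resulting graph on the failing vertices is $2r$-degenerate. By Lemma \ref{lem:known}$(b)$ it has no independent set of size $(k+1)!$.
\end{proof}

Suppose that a function $f$ assigns a color to each vertex. We say that $u$ \emph{dominates} $v\ne u$ if $\col(uv)\ne f(u)$. Two vertices are \emph{twins} if neither dominates the other, that is, if $\col(uv)=f(u)=f(v)$. Twins form a triangle-free graph, so Mantel's theorem gives the following.

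\begin{lemma}\label{lem:mantel}
Among any $q\ge10$ vertices, some vertex dominates at least $q/5$ of them, and some vertex is dominated by at least $q/5$ of them.
\end{lemma}

A \emph{median order} $v_1,\dots,v_q$ of a tournament maximizes the number of forward arcs. Each of its intervals is again a median order. For $i<j$, the vertex $v_i$ sends arcs to at least half of $v_{i+1},\dots,v_j$, and $v_j$ receives arcs from at least half of $v_i,\dots,v_{j-1}$. Hence $v_i\to v_{i+1}$, and $v_i$ reaches $v_j$ in at most two steps within $\{v_i,\dots,v_j\}$.

\begin{lemma}[Dross and Havet \cite{DH}]\label{lem:DH}
A tournament on $|T|+\ell(T)-1$ vertices contains the rooted tree $T$, directed away from its root, with the root at the first vertex of any given median order.
\end{lemma}

\subsection{Extensible structures}

For $b\in V$, let $D_b$ be the digraph on $V-b$ in which $u\to v$ if $\col(uv)\ne\col(ub)$. Any two vertices are joined by at least one arc. If $u\to v$ and $v\not\to u$, then $\col(uv)=\col(vb)\neq\col(ub)$.

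\begin{lemma}\label{lem:path}
Let $b,b^*$ be distinct vertices of a set $Y$. If every vertex of $D_b[Y-b]$ can reach $b^*$ or a $2$-cycle in this digraph, then $G[Y]$ has a PC Hamilton path from $b$ to $b^*$.
\end{lemma}
\begin{proof}
Take a longest PC path $P$ from $b$ to $b^*$ in $Y$, and let $u\in Y-P$. By Lemma \ref{lem:known}$(a)$, applied in both directions, no edge $uv$ with $v\in P$ repeats a color of $P$ at $v$. Since $u$ cannot be inserted, it sees only the color $\col(ub)$ on $P$. Thus no arc of $D_b[Y-b]$ leaves $Y-P$. The two vertices of a $2$-cycle in $Y-P$ could be inserted together after $b$, so there is no such cycle. Hence $Y-P$ is empty.
\end{proof}

\begin{definition}[\textbf{Shovel}]
A \emph{shovel} is a triple $(x,b',b)$ with $\col(bb')\notin\{\col(xb),\col(xb')\}$. We call $\col(xb)$ and $\col(xb')$ its \emph{colors}.
\end{definition}

This is the nice $1$-shovel of \cite{LLSZ}. Every triangle is a shovel in some order.

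\begin{lemma}\label{lem:two}
Let $(z_1,b_1',b_1)$ and $(z_2,b_2',b_2)$ be disjoint shovels with
\begin{equation}\label{eq:compat}
\col(b_1'b_2)\notin\{\col(b_2z_2),\col(b_2b_2')\}.
\end{equation}
Let $P$ be a PC path from $b_1$ to $b_2$ missing the other four vertices. Then there is a PC path from $z_1$ to $z_2$ on $V(P)\cup\{z_1,b_1',z_2,b_2'\}$ whose end edges lie in the two shovels.
\end{lemma}
\begin{proof}
If the edge of $P$ at $b_2$ has color $\col(b_2b_2')$, insert $b_2'$ by Lemma \ref{lem:known}$(a)$, keeping the color at $b_2$. Then do the same at $b_1$. The second insertion can change the color at $b_2$ only to $\col(b_1'b_2)$. For $i=1,2$, extend the path by $b_iz_i$ if $b_i'$ was inserted, and by $b_ib_i'z_i$ otherwise.
\end{proof}

\begin{definition}[\textbf{Guide}]
Let $x\in U\subseteq V$ and let $c$ be a color. A \emph{guide} for $(U,x,c)$ is either a shovel $(x,b',b)$ in $U$ whose colors differ from $c$, or a \emph{chain}. A chain is a sequence $x=x_1,\dots,x_t$ in $U$, $t\ge2$, with colors $c=c_1,\dots,c_t$ such that
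\begin{itemize}
\item $c_1\ne c_2$, and $\col(x_ix_j)=c_j$ for all $i<j$;
\item every other $u\in U$ has $\col(x_iu)\ne c_i$ for some $i$.
\end{itemize}
\end{definition}

In a chain the colors $c_2,\dots,c_t$ are distinct. A guide remains a guide when other vertices are deleted from $U$.

\begin{lemma}\label{lem:ham}
If $(U,x,c)$ has a guide, then $G[U]$ has a PC Hamilton path starting at $x$ and avoiding $c$.
\end{lemma}
\begin{proof}
For a shovel this is the combination of Lemmas 3 and 4 of \cite{LLSZ}. For a chain, start with $x_1\cdots x_t$, regarding $x_1$ as entered in color $c$. Insert each further vertex $u$ after the last vertex $v$ for which $\col(vu)$ differs from the color entering $v$. The path stays PC, and the colors entering its old vertices do not change.
\end{proof}

The next lemma replaces a guide by a new one inside a prescribed set, without losing any vertex.

\begin{lemma}\label{lem:refresh}
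Let $W\subseteq\Gamma\subseteq U$, where $m=|U|$ is large, $|W|\ge m^{0.9}$, and each vertex of $U-\Gamma$ sees at most $m^{0.1}$ colors on $W$.

$(a)$ Suppose $(U,x,c)$ has a guide with at most $m^{0.1}$ vertices. Then $U$ contains a PC path $Q$ from $x$ to a vertex $w$, with one to five edges and avoiding $c$, and a guide for $(U-(Q-w),w,c')$, where $c'$ is the last color of $Q$. All vertices of $Q-w$ lie in the old guide, except possibly one vertex of $\Gamma$ if the old guide is a chain.

$(b)$ For every assignment $f$ of colors to $U$, some triple $(U',w,f(w))$ with $U'\subseteq U$ and $|U'|\ge m-1$ has a guide.

In both cases the new guide consists of at most $\log m+3$ vertices of $\Gamma$.
\end{lemma}
\begin{proof}
$(a)$ We define a set $U^*$ and, for each $u\in U^*$, a PC path $Q(u)$ from $x$ to $u$ avoiding $c$.

For a shovel, put $U^*=U-\{x,b,b'\}$. Let $Q(u)=xb'bu$ if $\col(bu)\ne\col(bb')$, and $Q(u)=xbu$ otherwise. For a chain, put $U^*=U-\{x_1,x_2\}$. Take the largest $i$ with $x_i\ne u$ and $\col(x_iu)\ne c_i$. Let $Q(u)$ be $x_1u$, $x_1x_2u$ or $x_1x_2x_iu$, according as $i=1$, $i=2$ or $i\ge3$.

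Let $p(u)$ precede $u$ on $Q(u)$, and put $f(u)=\col(p(u)u)$. In a chain, $f(x_j)=c_j$ for $j\ge3$. The definitions give two properties.
\begin{itemize}
\item[(R1)] The only vertex of $U^*-u$ that can lie on $Q(u)$ is $p(u)$, and then $f(p(u))\ne f(u)$.
\item[(R2)] If $b'$ or $x_2$ is not on $Q(u)$, then $u$ dominates it.
\end{itemize}

Remove the old guide from $W$. By Lemma \ref{lem:mantel}, some $a\in W$ dominates a set $W'\subseteq W$ of at least $m^{0.9}/6$ vertices. If $(a,y',y)$ is a shovel for some $y,y'\in W'$, take it together with $Q(a)$.

Otherwise put $g(y)=\col(ay)$. Every pair in $W'$ can be named $y,y'$ so that $\col(yy')=g(y')$, and $g$ is injective on $W'$. So a vertex $u\in U-\Gamma$ has $\col(uy)=g(y)$ for at most $m^{0.1}$ vertices $y\in W'$. Since $m^{1.2}<\binom{|W'|}2$, we can choose the pair so that
\[
X=\{u\in U^*-\{y,y'\}:\ \col(uy)=g(y),\ \col(uy')=g(y')\}\subseteq\Gamma .
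\]
Note that $a\in X$.

Suppose first that $X$ contains twins $u,v$. They dominate all other vertices between them. If some $s\in X-\{u,v\}$ has $\col(sv)=f(v)$, take $Q(u)$ and the chain $u,s,v$. By (R1), $Q(u)$ misses $s$ and $v$.

By symmetry we may now assume that both twins dominate $X-\{u,v\}$. Twins satisfy $p(u)\ne p(v)$, so the old guide is a chain, say with $p(u)=x_i$, $p(v)=x_j$ and $i<j$. Here $x_j\ne u$, $x_i\ne v$ and $\col(ux_j)=c_j\ne f(v)=f(u)$. If $i\ge2$, let $Q=Q(u)x_jv$. If $i=1$, let $Q=x_1ux_2x_jv$, with $x_j$ omitted when $j=2$. The new chain is $v,y,y'$. Indeed, the triangle $uvy$ shows that $f(v)\ne g(y)$.

Now suppose that $X$ has no twins. Choose $z_1\in X$ dominating at least half of the other vertices of $X$. Delete it and the vertices it dominates, and repeat until nothing is left. This gives $z_1,\dots,z_k$ with $k\le\log m+1$. Take $Q(z_k)$ and the sequence $z_k,\dots,z_1,y,y'$, with colors $f(z_k),\dots,f(z_1),g(y),g(y')$. By (R1) the path misses the other $z_i$. By (R2) the sequence is a chain, provided that its first two colors differ. This can fail only if $k=1$ and $f(z_1)=g(y)$. In that case $z_1\ne a$, and we use the chain $z_1,a,y$ instead.

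$(b)$ Argue in the same way with $U^*=U$ and the given $f$, ignoring the paths. When both twins dominate $X-\{u,v\}$, delete $u$.
\end{proof}

\section{Almost spanning trees in mono-$C_3$-free complete graphs}\label{sec:almost}

Let $\lambda$ be an integer larger than a suitable absolute constant, and let $0\le d\le\lambda$. Put
\[
\eps_i=\lambda^{-100^{i+2}}\quad(0\le i\le7),\qquad M=1/\eps_7,\qquad \kappa=1/\log M,
\]
so that $\eps_{i+1}=\eps_i^{100}$. Define
\[
s_d(T)=M^d\,\ell(T)^{1-\kappa},\qquad n_0=M^{(d+1)/\kappa}=2^{(d+1)\log^2M}.
\]
Since $\ell(T)\le|T|$, we have
\begin{equation}\label{eq:slack}
s_d(T)\le\max\{|T|,n_0\}/M.
\end{equation}

\begin{theorem}\label{thm:almost}
Every nonempty $U\subseteq V$ with $|U|\le2^\lambda$ contains a vertex that is a source in $U$ for all $d$-ary trees $T$ with $|T|+\min\{s_d(T),n_0\}\le|U|$.
\end{theorem}

The proof is by induction on $d$ and then on $|U|$. The case $d=0$ is trivial, so let $d\ge1$.

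\subsection{Depots}

\begin{definition}[\textbf{Depot}]
Let $|U|=m$. A \emph{depot} for $U$ consists of a color $c_0$, a \emph{reserve} $R\subseteq U$ with $|R|\le3\eps_1m$, and disjoint subsets $W,R_1,\dots,R_{\lambda^2}$ of $R$ with $|W|\ge\eps_3m$, having the following property. Let $w\in W$, $j\le\lambda^2$, $c\ne c_0$ and $X\subseteq U-R$. Then every $d$-ary tree $T$ with
\[
|T|+1.1s_d(T)+\eps_1m\le|X|
\]
can be placed at $w$ in $X\cup R_j$ avoiding $c$.
\end{definition}

\begin{lemma}\label{lem:depot}
Let $M^d/2\le m\le2^\lambda$. Assume Theorem \ref{thm:almost} for $d-1$, and for $d$ on sets of fewer than $m$ vertices. Then every set $U$ of $m$ vertices has a depot.
\end{lemma}
\begin{proof}
Note that $\eps_6m\ge m^{0.98}$ and $(d+4)!\le m^{0.01}$. Let $\omega(u,v)$ count the edges of $G[U]$ at $u$ that have color $\col(uv)$. Form a tournament on $U$ in which $u\to v$ implies $\omega(u,v)\le\omega(v,u)$. Order $U$ so that each vertex has maximum out-degree in the subtournament formed by it and all later vertices.

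\begin{claim}\label{cl:leak}
Let $\theta\le\eps_0$, and suppose that each vertex of $B\subseteq U$ has at least $\theta m$ out-neighbors in $Y\subseteq U$. Then there are $A\subseteq B$ with $|A|\ge\theta^4|B|$ and a color $c^*$ absent from $G[A]$ such that the following holds. For every $a\in A$ and every set $L\not\ni c^*$ of at most $d+1$ colors, at least $\theta^4m$ vertices $y\in Y$ have $\col(ay)\notin L$.
\end{claim}
\begin{proof}
Call an arc $a\to y$ \emph{rare} if $\omega(a,y)\le\theta^2m$. If at least half of the vertices of $B$ send at least $\theta m/2$ rare arcs to $Y$, let $A$ consist of them and let $c^*$ be a color not used in $G$.

Otherwise at least half send at least $\theta m/2$ other arcs to $Y$. At each such vertex $a$ these arcs have at most $\theta^{-2}$ colors. Discard those whose color occurs fewer than $\theta^3m/4$ times between $a$ and $Y$. At least $\theta m|B|/8$ arcs remain in total, so some $y$ receives at least $\theta|B|/8$ of them. They satisfy $\omega(y,a)>\theta^2m$, so they too have at most $\theta^{-2}$ colors. Let $c^*$ be the most frequent one, and let $A$ be the set of the corresponding tails.
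\end{proof}

Let $\mathcal S$ be the family of $(d-1)$-ary trees $S$ with $|S|+s_{d-1}(S)\le\eps_6m$. Call $v$ \emph{ready in $B$} if it is a source in $B$ for all $S\in\mathcal S$. Fewer than $\eps_6m$ vertices of a set $B\subseteq U$ are not ready in $B$, as we see by applying the induction hypothesis to the set of these vertices.

Suppose that the vertices of a set $A$ are put independently into disjoint sets $R_0,\dots,R_q$, each set being chosen with the same probability. Whether $v$ is ready in $A\cap R_j$ does not depend on where $v$ itself is put. Hence
\begin{equation}\label{eq:ready}
\mathbb E\,\big|\{v\in A\cap R_0: v\text{ is not ready in }A\cap R_j\text{ for some }j\ge1\}\big|\le q\eps_6m.
\end{equation}

\begin{claim}\label{cl:piece}
Every $A\subseteq U$ with $|A|\ge\eps_5m$ contains a source in $A$ for all trees whose root has at most $d$ children, each of them the root of a member of $\mathcal S$.
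\end{claim}
\begin{proof}
Apply \eqref{eq:ready} with $q=d$ and probability $1/(d+1)$. For some outcome, at least $(d+2)!$ vertices of $R_0$ are ready in all of $R_1,\dots,R_d$. One of them sees $d+1$ colors on the others, and it is the required source.
\end{proof}

\emph{Construction of the depot.} Let $V_0$ be the first $\lceil\eps_1m\rceil$ vertices. At least half of them have at least $\eps_1m/5$ out-neighbors in $V_0$. Claim \ref{cl:leak}, with $Y=V_0$ and $\theta=\eps_1/5$, gives a set $A_0\subseteq V_0$ of size at least $\eps_2m$ and a color $c_0$.

Put each vertex of $U$ independently into at most one of $R_0,\dots,R_{\lambda^2}$, with probability $\eps_2$ for each. Let $R=V_0\cup\bigcup_jR_j$. Let $W$ consist of the vertices of $A_0\cap R_0$ that are ready in $A_0\cap R_j$ for all $j\ge1$. With positive probability $|R|\le3\eps_1m$, $|W|\ge\eps_3m$, and the following hold for all $j$.
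\begin{itemize}
\item[(D1)] For $a\in A_0$ and every set $L\not\ni c_0$ of at most $d+1$ colors, at least $\eps_2^2m$ vertices $y\in V_0\cap R_j$ have $\col(ay)\notin L$.
\item[(D2)] For $v,z\in U$, if there are $t$ paths $v\to y\to z$, then at least $\eps_2t-m^{2/3}$ of them have $y\in R_j$.
\end{itemize}
This follows from Markov's inequality applied to \eqref{eq:ready}, and Hoeffding's inequality applied to at most $2^{2\lambda^2}$ events, each failing with probability at most $\exp(-m^{1/4})$.

Fix $w,j,c,X,T$ as in the definition of a depot. The next claim is a counting form of the fact that a vertex of maximum out-degree is a king.

\begin{claim}\label{cl:king}
Let $\eps_4^2\le\zeta\le\eps_2$ and $|Z|\ge\zeta m$. Let $Y$ be the set of vertices of $R_j$ with at least $\zeta^4m$ out-neighbors in $Z$. Then each vertex $v$ preceding all of $Z$ has at least $\zeta^4m$ out-neighbors in $Y$.
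\end{claim}
\begin{proof}
Let $O$ be the set of later out-neighbors of $v$. Every vertex of $Z-O$ has at most $|O|$ out-neighbors after $v$. Summing over $Z-O$ shows that at least $\binom{|Z-O|}2$ arcs go from $O$ to $Z-O$. Another $\binom{|Z\cap O|}2$ arcs lie inside $Z\cap O$. So there are at least $|Z|^2/5$ paths $v\to y\to z$ with $z\in Z$. By (D2), at least $2\zeta^4m^2$ of them have $y\in R_j$. At most $\zeta^4m^2$ of these have $y\notin Y$.
\end{proof}

\emph{Decomposition of $T$.} For each vertex with children, call one child $y$ with largest $\ell(T_y)$ \emph{heavy}, and likewise the edge to it. The other children and edges are \emph{light}. Deleting the heavy edges leaves the \emph{light components}, which are $(d-1)$-ary.

\begin{claim}\label{cl:count}
From any vertex of $T$, at most $\lambda^9m/M$ vertices are reached by downward paths with at most seven heavy edges.
\end{claim}
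\begin{proof}
Put $\ell=\ell(T)$ and $\alpha=1-\kappa/d$. Give the edge from $y$ to a child $y'$ the weight $(\ell(T_{y'})/\ell(T_y))^\alpha\le1$, and multiply weights along paths. By concavity, the light edges from a vertex to its children have total weight at most
\[
(d-1)d^{-\alpha}\le(1-1/d)2^{1/d}\le1.
\]
So the paths from a given vertex with a given pattern of heavy and light edges have total weight at most $1$. Each has weight at least $\ell^{-\alpha}$. A downward path has at most $\log\ell\le\lambda$ light edges, so there are at most $\lambda^9$ patterns. Finally, $\ell\le m$ and $s_d(T)\le m$ give
\[
\ell^\alpha=\ell^{1-1/d}(\ell^{1-\kappa})^{1/d}\le m/M.\qedhere
\]
\end{proof}

A light component $S$ thus has $|S|\le\lambda^9m/M$. It also has $s_{d-1}(S)\le s_d(T)/M\le m/M$, so $S\in\mathcal S$. The \emph{piece} of a vertex $y$ consists of $y$, its children, and everything reached downward from these children by light edges. Claim \ref{cl:piece} applies to every piece.

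\emph{Embedding of $T$.} An unembedded heavy child of an embedded vertex is \emph{pending}. Each pending vertex will have a \emph{list} of at least $\eps_4^{32}m$ vertices. These are joined to the image of its parent in colors not yet present there, and different from $c$ if the parent is the root.

First place the light component of the root at $w$ in $A_0\cap R_j$, avoiding $c$. By (D1), the pending vertices get lists in $V_0\cap R_j$. These lists precede $X$.

Let $y$ be pending, and let $Z$ and $\zeta$ be as in Claim \ref{cl:king}, with $Z$ after the list of $y$. To \emph{transfer $y$ to $Z$}, do the following. Apply Claim \ref{cl:leak}, with $\theta=\zeta^4$, to the unused part of the list and the set $Y$ of Claim \ref{cl:king}. Embed the piece of $y$ in the resulting set $A$ by Claim \ref{cl:piece}, avoiding the color of the edge to the parent. The parents of the new pending vertices have all their embedded edges in $G[A]$. So the new pending vertices get lists in $Y$. Treat each of them in the same way, with $Z$ in place of $Y$. Afterwards all pending descendants of $y$ have lists in $Z$ of size at least $\zeta^{16}m$.

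A transfer is possible if at most $\eps_6m$ vertices of each list involved have been used, since then $|A|\ge\eps_4^{64}m/2\ge\eps_5m$. We check this condition at the end.

Call $y$ \emph{large} if $|T_y|>\eps_3|T|$ or $\ell(T_y)>\eps_3\ell(T)$. We keep a final segment $X'$ of $X$ that comes after all lists, starting with $X'=X$.

\emph{Phase 1.} While there is a large pending vertex $y$, proceed as follows. Among the vertices that a transfer of $y$ will make pending, choose $y^*$, large if possible, and put $T^*=T_{y^*}$. Let $r=\lceil\eps_4m\rceil$. Remove from $X'$ the set $X^*$ of its first $|T^*|+\lceil s_d(T^*)\rceil+2r$ vertices.

By induction, every subset of $X^*$ of size $|X^*|-r+1$ contains at least $r$ sources for $T^*$ in that subset. Averaging over the $r$-subsets $Z_0$ of $X^*$, we find one in which a set $Z$ of at least $\eps_4^2m$ vertices are sources for $T^*$ in $X^*-Z_0$. Transfer $y$ to $Z$. Then place $T^*$ in $X^*-Z_0$ at a vertex of the list of $y^*$, avoiding the color of the edge to its parent. If there is no candidate for $y^*$, just remove the first $r$ vertices of $X'$ and transfer $y$ to them.

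Associate with this step the tree $T^*$ if $y^*$ is large, and $T_y$ otherwise. These trees are disjoint and have large roots, so there are at most $2/\eps_3$ steps. The trees $T^*$ are disjoint as well, so concavity gives
\[
\sum s_d(T^*)\le(2/\eps_3)^\kappa s_d(T)\le1.1s_d(T).
\]
Hence $X'$ keeps at least $\eps_1m/2$ more vertices than remain to be embedded.

\emph{Phase 2.} Take the remaining pending vertices $y$ one at a time. Transfer $y$ to the unused part of $X'$, with $\zeta=\eps_2$. Each resulting pending vertex $y'$ has a list of at least $\eps_2^{16}m$ unused vertices, whereas $|T_y|+s_d(T_y)\le2\eps_3^{1/2}m=2\eps_2^{50}m$. By induction we can embed the trees $T_{y'}$ one after another, each inside its list and rooted at a source.

It remains to check the condition for transfers. Before a list is used in a transfer, it loses vertices only to the first light component, to pieces, and to roots of trees $T^*$. All these lie at most seven heavy edges below the root of $T$ or below a vertex $y$ of Phase 1. By Claim \ref{cl:count}, they number at most $(1+2/\eps_3)\lambda^9m/M\le\eps_6m$.
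\end{proof}

\subsection{Embedding along a spine}

Call a vertex \emph{good} for a depot if it is $(d+3,\lambda^2)$-robust on $W$. Any other vertex sees at most $2\lambda^2$ colors on $W$. By Lemma \ref{lem:robust}, at least half of $W$ is good. So Lemma \ref{lem:refresh} applies to any set $U$ at least half of which carries a depot. We take $\Gamma$ to be the good vertices of $U$, and replace $W$ by $W\cap\Gamma$.

Fix a path from the root of a $d$-ary tree to a leaf, called the \emph{spine}. The subtrees hanging from it are the \emph{branches}. We embed the tree in \emph{rounds}. At the start of a round, the embedded part of the spine ends at a vertex $x$, entered in a color $c$. The set $U$ consists of $x$ and the unused vertices, and $m=|U|$. We have a guide for $(U,x,c)$ whose vertices are good for the most recent depot, with reserve $R$.

In the round, we build a new depot for $U-R$ and apply Lemma \ref{lem:refresh}$(a)$ with its good vertices. We extend the spine along $Q$, stopping if the spine ends. Each vertex $v$ of $Q-w$ is good for the old or the new depot, and we use that depot to embed the branches at $v$, in their order along the spine.

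For each branch, choose an unused vertex of $W$ outside $Q$ and the new guide, joined to $v$ in a color that is new at $v$ and is not $c_0$. Choose also a set $R_j$ that is entirely unused and misses $Q$ and the new guide. Both choices are possible, since a depot serves in only two rounds and only $O(\lambda)$ choices are spoiled in them. Let $X$ consist of the unused vertices of the set for which the depot was built, excluding $Q$, the new guide and both reserves.

No round will divide $|U|$ by more than $\lambda^{1000}$. So the three most recent reserves have at most $9\eps_1\lambda^{2000}m$ vertices in total, which is much less than $\eps_0m$. We conclude:
\begin{itemize}
\item[$(*)$] A branch, or an initial subtree $B$ of a branch, can be embedded whenever at least $1.1s_d(B)+\eps_0m$ vertices remain unused afterwards.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:almost}}]
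We may assume that $|U|>M^d$. Suppose that each $u\in U$ fails for some admissible tree and some color $f(u)$. Build a depot for $U$, and take a guide for $(U',w,f(w))$ from Lemma \ref{lem:refresh}$(b)$. Let $T$ be the tree for which $w$ fails, and put $e=|U'|-|T|$.

If $e\ge n_0-1$, let the spine always go to a child with the largest subtree. Otherwise $e\ge s_d(T)-1$. In that case let it go to such a child if that subtree has at least $e$ vertices, and to a child with the most leaves below it if not.

Let $B$ be a branch, and let $h$ be the order of the subtree at the next spine vertex. Then $s_d(B)\le0.6(h+e)$. In the first case this follows from \eqref{eq:slack}. In the second, it holds because $h\ge e$ or $\ell(B)\le\ell(T)/2$. Moreover, each step along the spine divides $h+e$ by at most $d+1$.

After $B$ is embedded, at least $h+e-6$ vertices remain unused, and $h+e\ge m/(d+1)^5$. So $(*)$ applies to every branch. Also $m\ge M^d$ in every round, so Lemma \ref{lem:depot} supplies the depots. We have placed $T$ at $w$ avoiding $f(w)$, a contradiction.
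\end{proof}

\subsection{Covering a prescribed set}

From now on $n=|V|$ is large, $\lambda=\lceil\log n\rceil$, $d=\Delta\geq 2$ and $\nu=n^{10^{-5}}$. We assume that $M^\Delta\le\nu$; in particular $\Delta<\lambda$.

Given a set $E$ of $\lceil n^{0.9}\rceil$ vertices, put $E_0=E$. Let $E_{i+1}$ consist of the vertices of $E_i$ that are $(25\Delta,n^{0.4})$-robust on $E_i$. Call the vertices of $E_{\lceil n^{0.3}\rceil}$ \emph{rich}. By Lemma \ref{lem:robust}, at least half of $E$ is rich. Embedding greedily, with one set $E_i$ for each level, we can place any $\Delta$-ary tree of order at most $n^{0.3}$ at any rich vertex in $E$. We can do so avoiding two given colors and missing $n^{0.35}$ given vertices.

\begin{lemma}\label{lem:cover}
Suppose that $n_0\le\nu$ and $|V-U|\le n^{0.3}$. Let $(x,b',b)$ be a shovel of rich vertices in $U$ whose colors differ from $c$. Let $T$ be a $\Delta$-ary tree with $|T|\ge|U|+n^{0.01}$, and let its spine always go to a largest subtree. Suppose that the branches at the first three spine vertices have at most $n^{0.25}$ vertices in total. Then some initial subtree of order $|U|$, containing all children of the root, can be placed at $x$ in $U$ avoiding $c$.
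\end{lemma}
\begin{proof}
We embed in rounds, but may now omit parts of branches. Let $t$ be the order of the subtree at the current end of the spine. A round divides $t$ by at most $\lambda^5$. In the first round, $E$ plays the role of the old reserve. The vertices of $Q-w$ lie in the shovel, so their branches can be embedded in $E$.

While $m\ge\nu$, embed the branches of each round one after another. If $|U|$ would fall below $\lceil\lambda^{-1000}m\rceil$, stop at exactly this value, using an initial subtree of the last branch. This is allowed by $(*)$ and \eqref{eq:slack}. A round that is not stopped preserves $t-m$. A stopped round divides $t-m$ by at most $\lambda^5$ and $m$ by at least $\lambda^{999}$. So when $m$ first falls below $\nu$, we have $t\ge n^{0.01-5/999}\ge n^{0.004}$.

For the remaining rounds we need the following fact. If $d'=\lambda^\beta$ is an integer with $0<\beta\le1$, then a $\lambda$-ary tree of order $q$ has a $d'$-ary initial subtree of order at least $q^\beta$. This follows by induction, keeping the $d'$ largest subtrees at the root, from
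\[
\sum_{i\le d'}q_i^\beta\ge\Big(\sum_{i\le\lambda}q_i\Big)^\beta\qquad(q_1\ge\dots\ge q_\lambda\ge0).
\]
To prove the inequality, raise all $q_i$ with $i>d'$ to $q_{d'}$. Equality holds when all terms are equal, and increasing a $q_i$ with $i<d'$ increases the left side at least as fast as the right.

While $m_0\le m<\nu$, where $m_0$ is a large absolute constant, build each new depot with the parameters $\lambda'=\lceil\log m\rceil$ and $d'=\min\{\Delta,\lfloor\sqrt{\lambda'}\rfloor\}$. The corresponding value of $n_0$ is at most $m$. The parameters never increase, so each depot involved accepts $d'$-ary trees. By \eqref{eq:slack}, the requirement in $(*)$ is met for both depots if $m/(2\lambda')$ vertices remain unused.

If every branch of the round has fewer than $\nu^4$ vertices, omit them all. Otherwise some branch has a $d'$-ary initial subtree of order at least $m$. This is clear if $d'=\Delta$. If not, it follows from the fact above and
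\[
\frac{\log m}{\log\log m}\le\frac{\log\nu}{\log\log\nu}\le\frac{4\log\nu}{3\log\lambda}.
\]
Embed enough of this subtree to reduce $|U|$ to $\lceil m/\lambda'\rceil$, and omit the other branches.

There are at most $\nu$ rounds of the first kind. There are at most $2\log\nu/\log\lambda$ of the second, since each divides $m$ by about $\log m$. Hence throughout
\[
t\ge n^{0.004}\nu^{-10}-5\lambda\nu^5\ge n^{0.003}.
\]
When finally $m<m_0$, the spine still has at least $\log t/\log\lambda>m_0$ vertices. Lemma \ref{lem:ham} covers the rest of $U$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lower}}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $C$ large, so that $n\ge4^C$ is large. We have $\log M=O(\log\lambda)$, and either $\Delta\le\sqrt\lambda$ or $\log\lambda\le2\log\Delta$. So the hypothesis gives
\begin{equation}\label{eq:hyp}
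M^\Delta\le\nu,\qquad\text{and}\qquad \ell\le\nu\ \text{ or }\ n_0\le\nu .
\end{equation}

Root $T$ at a centroid. At least two subtrees at the root have order at least $n/(3\Delta)$. In each of two such subtrees, take a minimal $T_y$ of order at least $n^{0.2}$. This gives disjoint subtrees $T'$ and $T''$ with orders between $n^{0.2}$ and $\lambda n^{0.2}$. We may assume that $k=\ell(T')\le\ell(T'')$.

\medskip\noindent\textbf{Case 1.} $k\ge n^{0.03}$.

By \eqref{eq:hyp}, $n_0\le\nu$. Starting at the root $y_2$ of $T'$, pass three times to a child with the most leaves below it, obtaining $y_1,y_0,r$. Put $T_1=T_r$, and root $T_2=T-T_1$ at $y_0$. The spine of $T_2$, as defined in Lemma \ref{lem:cover}, begins with $y_0y_1y_2$, and the branches at these vertices lie in $T'$.

Since $\ell(T_1)\ge k/\lambda^3$, we can choose $q=\lceil n^{0.02}\rceil$ parents of leaves in $T_1-r$ at pairwise distance at least $3$. Call them \emph{sites}, and mark one leaf at each site.

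\emph{Embedding $T_1$ without the marked leaves.} Fix a set $E$ and its rich vertices. Every triangle is a shovel in some order. So some rich vertex $x$ forms a shovel $(x,b',b)$ with at least a third of the pairs of other rich vertices. Among these pairs are $n^{0.8}$ disjoint ones. Of any four colors, some color $c$ differs from the colors of at least half of these shovels. We can therefore map $y_0$ to $x$, and $r$ to a vertex of $E_{\lceil n^{0.3}\rceil-1}$ joined to $x$ in such a color $c$.

Continue downward as follows. If $y$ has been mapped to $v\in E_i$, choose a set $A_y$ of $24\Delta$ unused vertices of $E_{i-1}$, disjoint from the earlier such sets. Choose them joined to $v$ in distinct colors, all different from the color entering $v$. Map the unmarked children of $y$ into $A_y$ by a uniformly random injection. Treat each site immediately after its parent.

Let $A$ be the union of the sets $A_y$ over the parents $y$ of sites, so that $|A|=24\Delta q$. For $a\in A_y$, let $f(a)$ be the color joining $a$ to the image of $y$. Then $f$ takes each value at most $q$ times on $A$. A site \emph{accepts} a vertex $u$ if the edge from its image to $u$ has a color not present at that image.

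Fix $u,u'\in V$, and consider a site with parent $y$. If its image dominates both $u$ and $u'$, then with probability at least $1/2$ the edges to its children miss the two relevant colors. So, given the past, it accepts both with probability at least half the proportion of $A_y$ that dominates both. By Azuma's inequality and a union bound, we can fix an outcome with the following property.
\begin{itemize}
\item[(A)] If at least $|A|/120$ members of $A$ dominate both $u$ and $u'$, then at least $q/300$ sites accept both.
\end{itemize}

\emph{The absorbing sets.} Put $z=\lceil n^{0.01}\rceil$. We construct disjoint sets $H_z,\dots,H_1$ of unused vertices, in this order. Each $H_i$ will have size at most $n^{0.001}$ and a special vertex $u_i$. Let $V_i$ be the set of unused vertices outside $H_z,\dots,H_{i+1}$. We require:
\begin{itemize}
\item[(H1)] each vertex of $V_i-H_i$ sees at least $\Delta$ colors on $H_i$;
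\item[(H2)] for each $u\in H_i$, at least $q/300$ sites accept both $u$ and $u_i$.
\end{itemize}

We have $|A\cap V_i|\ge0.9|A|$. By Lemma \ref{lem:mantel}, some $u_i\in A\cap V_i$ is dominated by all members of a set $J\subseteq A\cap V_i$ with $|J|\ge|A|/6$. Let $I$ be the set of vertices of $V_i$ dominated by at least $|J|/20$ members of $J$. We will choose $H_i\subseteq I$, so that (A) gives (H2).

By Lemma \ref{lem:mantel}, $|J-I|\le|J|/4$. So each $u\in V_i-I$ has $\col(ua)=f(a)$ for at least $|J|/2$ vertices $a\in J\cap I$. Any $\Delta$ values of $f$ account for at most $\Delta q\le|J|/4$ of them. Draw $5\Delta\lambda$ random members of $J$, and keep those in $I$. Until $u$ sees $\Delta$ colors on the kept vertices, each draw gives it a new color with probability at least $1/4$. Since $n\Delta(3/4)^{5\lambda}<1$, some outcome works for all $u\in V_i-I$. Put the kept vertices and $u_i$ into $H_i$.

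Let $Y$ be the set of vertices of $I-H_i$ that still see fewer than $\Delta$ colors on $H_i$, and put $h=(\Delta+1)!\le\nu$. Suppose that $|Y|\ge h$. By Lemma \ref{lem:known}$(b)$ and averaging, there are $h-1$ vertices of $Y$ on which at least a $1/h$ fraction of the others see $\Delta$ colors. Add them to $H_i$. After at most $h\lambda$ such steps we have $|Y|<h$, and we add all of $Y$. This gives (H1) and the bound on $|H_i|$.

\emph{Completing the embedding.} By (H2), we can assign distinct sites to all vertices $u\in H_i-u_i$, $1\le i\le z$, so that the site of $u$ accepts both $u$ and $u_i$. Embed the marked leaves of the unassigned sites in $E-\bigcup H_i$, using robustness. Let $U$ consist of $x$ and the unused vertices outside $\bigcup H_i$. Then $|U|=|T_2|-z$, and $U$ contains one of our shovels at $x$ whose colors differ from $c$.

Lemma \ref{lem:cover} covers $U$ by an initial subtree of $T_2$. List the $z$ remaining vertices of $T_2$ with parents before children. By (H1), we can embed the $i$th of them in $H_i$. If it takes a vertex $u\ne u_i$, attach $u_i$ to the site of $u$. Attach every other unused vertex of $H_i$ to its own site. This is a PC copy of $T$.

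\medskip\noindent\textbf{Case 2.} $k<n^{0.03}$.

Let $L\le n^{0.1}$. A rooted tree with at most $k$ leaves and more than $4kL$ vertices has a downward path of $2L$ vertices, each with exactly one child. Take such a path in $T'$ whose first vertex has a smallest subtree, and delete its first $L$ vertices. This splits $T$ into a lower tree $T_1$, with $L\le|T_1|\le4kL$, and a tree $T_2\supseteq T''$. Root both at their neighbors on the deleted path. We will use $L_1=\lceil n^{0.04}\rceil$ or $L_2=\lceil n^{0.08}\rceil$ as $L$.

\emph{A shovel for $T_2$.} Put $X_0=V$. While $|X_{i-1}|>100$, look for $y_i\in X_{i-1}$ and a color $c_i$ such that the set $X_i$ of $c_i$-neighbors of $y_i$ in $X_{i-1}$ has size between $2$ and $0.9|X_{i-1}|$. If we reach $|X_t|\le100$, choose any two vertices $b_1,b_1'\in X_t$.

Otherwise the search fails in some set $X_{t-1}$ of size $p>100$. A vertex with more than $0.9p$ edges of one color in this set is the common end of two equally colored edges in at least $0.4p^2$ triangles. Each triangle is counted at most once, so there are fewer than $p/2$ such vertices. All other vertices see distinct colors on $X_{t-1}$. Choose three of them as $y_t,b_1,b_1'$, and put $X_t=\{b_1,b_1'\}$.

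In both cases $t=O(\lambda)$ and $(y_t,b_1',b_1)$ is a shovel. Moreover:
\begin{itemize}
\item[(S)] For $u\in X_{i-1}-X_i-y_i$, the path $y_ty_{t-1}\cdots y_iu$ is PC and avoids the colors of this shovel at $y_t$.
\end{itemize}

Put $D=D_{b_1}$, $\varphi(u)=\col(ub_1)$ and $V^*=V-\{y_1,\dots,y_t,b_1,b_1'\}$. On a set without $2$-cycles, $\varphi$ is injective and each arc $u\to v$ has color $\varphi(v)$. So out-arborescences in such a set are PC.

Fix a median order of a spanning tournament of $D[V^*]$. Let $q=|T_1|+\ell(T_1)-1\le5n^{0.07}$, computed for $L=L_1$. If the last $q+L_1$ vertices span no $2$-cycle of $D$, take $L=L_1$ and let $V^-$ be the last $q$ vertices. Otherwise take $L=L_2$ and let $V^-$ be the last $q+L_1$ vertices. Put $V^+=V^*-V^-$, and let $v^*$ be the last vertex of $V^+$.

We reserve a set $Z\subseteq V^+$ of $O(\lambda)$ vertices, containing $v^*$, through which every vertex of $V^+$ reaches $v^*$. To find it, repeatedly choose a vertex receiving tournament arcs from at least half of the other remaining vertices of $V^+$, and delete it with these in-neighbors. All the earlier chosen vertices send arcs to the last one, which reaches $v^*$ in at most two steps. If $t\ge2$, add to $Z$ an out-neighbor of $y_1$ in $V^+$. One exists because $y_1$ sends arcs to all of $X_0-X_1-y_1$.

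\emph{Embedding $T_1$.} We place $T_1$ at a vertex $z_2$, avoiding the colors of a shovel $(z_2,b_2',b_2)$ with $b_2,b_2'\in V^+$ unused and $b_2'\notin Z$. The two shovels will satisfy \eqref{eq:compat}, possibly with their roles exchanged. We also enlarge $Z$ to a set of at most $L/4$ unused vertices, and find a set $S_0$ of at most $k$ other unused vertices, such that:
\begin{itemize}
\item[(i)] $V^-$ is covered by $Z$, $S_0$ and the copy of $T_1$;
\item[(ii)] each vertex of $V^+\cup Z$ reaches $b_2$ or a $2$-cycle of $D[Z]$ through $Z$;
\item[(iii)] $\varphi$ is injective on $S_0$, and each $s\in S_0$ sees only the color $\varphi(s)$ on $V^+$.
\end{itemize}

Suppose first that $L=L_1$. By Lemma \ref{lem:DH}, embed $T_1$ in $V^-$ with its root at the first vertex $z_2$. This copy avoids $\varphi(z_2)$. Fewer than $k$ vertices of $V^-$ are left over. Add to $Z$ each of them that has an out-neighbor in $V^+$, together with one such neighbor. The others form $S_0$.

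Take $b_2=v^*$. At least half of the $L_1$ vertices before $z_2$ send arcs to it, and their values of $\varphi$ are distinct. Among them choose $b_2'\notin Z$ with $\varphi(b_2')\notin\{\col(b_1y_t),\col(b_1b_1')\}$. Both $z_2b_2$ and $z_2b_2'$ have color $\varphi(z_2)$, so we have the required shovel.

Now suppose that $L=L_2$. Let $S$ be the set of vertices that reach no $2$-cycle in $D[V^*]$. The median order is a directed path, so $S\subseteq V^-$. Each $s\in S$ sees only $\varphi(s)$ on $V^*-S$. Add to $Z$ each vertex of $V^--S$, together with one out-neighbor in $V^+$ if it has one. Then (ii) holds, because $v^*$ reaches a $2$-cycle in $V^-$ by following the order.

Let $F$ be a set of $\max\{0,|S|-k\}$ vertices of $T_1$ that is closed under taking descendants. It misses the root, since $|S|<L_2\le|T_1|$. Applying Lemma \ref{lem:DH} to each component, embed $T_1[F]$ in the tournament $D[S]$. Let $S_0$ be the rest of $S$.

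Choose $E\subseteq V^+-Z$. By the Canonical Ramsey Theorem \cite{ER}, some four rich vertices span a rainbow or lexical $K_4$. One of them, $b_2$, sees three colors on the other three, and any two of those can be named $z_2,b_2'$ to form a shovel. Choose two whose edges to $b_2$ do not have color $\col(b_1'b_2)$.

Place $T_1-F$ at $z_2$ in $E-\{b_2,b_2'\}$, avoiding the colors of this shovel. The roots $s$ of the components of $T_1[F]$ are joined to their parents in the distinct colors $\varphi(s)$. None of these colors occurs in $G[V^+]$, so the whole copy of $T_1$ is PC.

\emph{Completing the embedding.} Let $U$ be the set of unused vertices of $V^+$ outside $Z\cup X_t\cup\{b_2,b_2'\}$. Then $|U|\ge|T_2|+L/2$. By \eqref{eq:hyp}, $\min\{s_\Delta(T_2),n_0\}\le\nu^2$. So Theorem \ref{thm:almost} gives a source $w\in U$ for $T_2$ in $U$. Say $w\in X_{i-1}-X_i$. Place $T_2$ at $w$ avoiding $\col(wy_i)$, and add the path $wy_i\cdots y_t$ given by (S).

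Replace the images of $|S_0|$ leaves of $T''$ by the vertices of $S_0$. By (iii), the new edges have distinct colors that do not occur in $G[V^+]$. So the copy stays PC.

Let $Y$ be the set of all unused vertices other than $b_1'$ and $b_2'$. It contains $b_1$, $b_2$ and $Z$. Its other members lie in $V^+$ or are among $y_1,\dots,y_{i-1}$. We have $y_j\to y_1$ for $1<j<i$, and if $i>1$ then $y_1$ has an out-neighbor in $Z$. So by (ii), Lemma \ref{lem:path} gives a PC Hamilton path of $G[Y]$ from $b_1$ to $b_2$.

Lemma \ref{lem:two} now joins $y_t$ to $z_2$ through all unused vertices. The resulting tree is PC and spanning. The path between the copies of $T_2$ and $T_1$ therefore has exactly $L$ inner vertices, and the tree is a copy of $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Put $d=\Delta-1$, $k=\lfloor d/2\rfloor$ and $\mu=\lceil k^{k/4}\rceil$. For large $\Delta$, the bound $R_k(3)\ge k^{k/3-o(k)}$ gives a mono-$C_3$-free coloring of $K_\mu$ with $k$ colors. Suppose that $h\ge1$ and
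\begin{equation}\label{eq:range}
2d^h\le n\le\mu\lceil d/2\rceil^h .
\end{equation}
Blow up the vertices of $K_\mu$ into parts of size at most $\lceil d/2\rceil^h$, with $n$ vertices in total. Give each edge inside a part its own new color. The resulting $K_n$ is mono-$C_3$-free.

Let $T$ be the complete $d$-ary tree of depth $h$, with one leaf extended to a path so that $|T|=n$. It has $d^h$ leaves and maximum degree at most $\Delta$. In a PC copy of $T$, at most $k$ edges at any vertex leave its part. So each vertex of depth less than $h$ has at least $\lceil d/2\rceil$ children in its own part. The part containing the root then has more than $\lceil d/2\rceil^h$ vertices, a contradiction.

For the first assertion, take the largest $h$ with $d^h\le\ell$ and $2^{h+1}\le\mu$, and put $n=\mu\lceil d/2\rceil^h$. Then \eqref{eq:range} holds and $n\ge\mu d^{h/2}$. Either $d^{2h}\ge\ell$ or $h\ge\log\mu-2=\Omega(\Delta\log\Delta)$. Hence $n\ge N(\Delta,\ell)^c$ for an absolute $c>0$.

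For the second assertion, let $\Delta=\lceil C'\log n/(\log\log n)^2\rceil$, and take the largest $h$ with $2d^h\le n$. Then $h\le2\log n/\log\log n$, so $\mu\ge2^{h+1}d$ if $C'$ is large. Thus $n<2d^{h+1}\le\mu(d/2)^h$, and \eqref{eq:range} holds.
\end{proof}

\section{Conclusion}

A mono-$C_3$-free $K_n$ contains PC copies of all spanning trees up to maximum degree $\Theta(\log n/(\log\log n)^2)$, and no further. We have not tried to optimize the constant $C$. For subdivisions of a star with $k$ edges, our bound and that of \cite{LLSZ} both have the form $k^{O(k)}$, but theirs has a much smaller exponent. The construction in Theorem \ref{thm:lower} ties the best constant in the degree bound to the growth of $R_k(3)$, which suggests a question: do blow-ups of Ramsey colorings determine this constant asymptotically?

\end{document}
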